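\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}^1}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\vso}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Quantum $K$-Theory: Associativity by Specialization}
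\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.-P.~Lee's theorem that the quantum $K$-product of
a smooth projective variety $X$ is a commutative and associative deformation
of the tensor product. A telescoping sum gives one relation on the space of
stable maps to projective space. The relation passes to $X$ when projective
space degenerates to the normal bundle of $X$, and its derivative is the
associativity law.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{quantum $K$-ring} of a smooth complex
projective variety $X$. Its associativity was proved by Givental \cite{Gi} for
homogeneous $X$ and by Lee \cite[Theorem~3]{Lee} in general. We give a simpler
proof of Lee's theorem, for every $X$ and for the big quantum product, odd
classes included.

It helps to recall that quantum cohomology admits two proofs of associativity.
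The usual one compares two boundary points of $\mbar_{0,4}$. The other, which
goes back to Witten \cite{Wi}, writes the cotangent class at a marked point
$x_0$ as the divisor $D$ of curves on which a node separates $x_0$ from two
other marked points $x_1,x_2$. This gives the topological recursion relation,
and associativity follows by differentiating it.

Givental and Lee follow the first route. The structure sheaf of a reducible
divisor is not the sum of those of its components, so they apply
inclusion-exclusion over chains of rational curves of every length, and sum the
result to the inverse of a deformed metric. For general $X$ the virtual
structure sheaf $\vso$ must also be split along each chain. This rests on the
pull-back and functoriality theorems for obstruction theories
\cite[\S 2.4]{Lee} and on the compatibilities verified in \cite{Be}. Later
treatments use derived stacks \cite{MR,PY,BHL} or global Kuranishi charts
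\cite{AMS} in place of obstruction theories, and keep the expansion over
boundary strata.

We follow the second route, and two observations remove both difficulties.
First, the components $D_\sigma$ of $D$ can be ordered so that those preceding
$D_\sigma$ cut out on it the divisor $D$ of a smaller moduli space. If $\cl$ is
the cotangent line at $x_0$, then $1-\cl^{-1}$ telescopes to a sum in which
only one node is cut at a time. Second, the normal bundle $N$ of
$X\subset\pp^r$ is globally generated, so genus zero stable maps to $N$ form a
vector bundle over stable maps to $X$. As $\pp^r$ degenerates to $N$, the
ordinary structure sheaf specializes to the pull-back of $\vso$. The relation
therefore needs to be proved only for $\pp^r$. In terms of two $K(X)$-valued
generating series it reads
\[
  F''(a,b)=F'\bigl(\Phi''(a,b)\bigr),
\]
and one more derivative shows that $(a*b)*c$ is symmetric in $a,b,c$.

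From \cite{Lee} we take only definitions. The obstruction theory appears once,
when we unwind the definition of $\vso$, and no theorem about virtual classes
is used. The standard facts that we quote are stated in
Sections~\ref{ss:K}, \ref{ss:maps} and~\ref{ss:top}. The method is special to
genus zero. It does not give the higher genus axioms of \cite{Lee}, which the
theorem does not involve.

Several ingredients have appeared before. Our relation shows that $a*b$ is a
push-forward with $\cl^{-1}=\so(-D)$ inserted. For the small product of a
homogeneous space this is an observation of Buch and Mihalcea
\cite[Remark~5.3]{BuM}, obtained from inclusion-exclusion; see also
\cite[Proposition~2.2 and Remark~3.4]{BCMP}. In general it can be read off,
once associativity is known, from the quantum differential equation at
$q=\infty$ (see \cite[\S 2.4]{ITM}), and $K$-theoretic recursion relations are
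recorded in \cite[Appendix~A]{TT}. Abouzaid, McLean and Smith \cite{AMS} define
their product by correcting the three-pointed class along $D$. Correspondences
replace the K\"unneth decomposition of the diagonal in \cite{MR,BHL}, as they
do here. Describing maps to $X$ as a zero locus among maps to $\pp^r$ goes back
to Kontsevich \cite{Ko}; see also \cite{CKL}. McLean \cite{Mc} maps the normal
cone of this locus to the space of stable maps to $N$, and uses deformation to
the normal cone, in order to bound cohomological invariants. Our contribution
is the one-node relation, its proof by telescoping and specialization, and the
resulting proof of the theorem.

\section{Virtual structure sheaf as a limit}

In this section $\vso$ is identified with the specialization of an ordinary
structure sheaf.

\subsection{Preliminaries on coherent sheaves}\label{ss:K}
Except for stacks of prestable curves and the cone stacks in
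Section~\ref{ss:vir}, all our stacks are Deligne--Mumford quotients of
quasi-projective schemes by linear algebraic groups (for stable maps see
\cite[Appendix~A]{GP}). Write $K_\circ(M)$ for the Grothendieck group of
coherent sheaves on $M$. A regular embedding $v:B'\to B$ and a morphism
$M\to B$ give the Gysin map
\[
 v^!:K_\circ(M)\to K_\circ(M\times_BB'),\qquad
 v^![\cf]=\sum_i(-1)^i[\Tor_i^B(\so_{B'},\cf)].
\]
We use three facts.
\begin{itemize}
\item[(K1)] Gysin maps are functorial. They commute with each other, with
proper push-forward, with flat pull-back and with multiplication by vector
bundles. They are unchanged when $v$ is replaced by a Tor-independent base
change.
\item[(K2)] A class which vanishes on the complement of a closed substack is
pushed forward from that substack.
\item[(K3)] For a vector bundle $p:E\to M$, the map
$p^*:K_\circ(M)\to K_\circ(E)$ is bijective. Its inverse is the Gysin map $0^!$
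of the zero section.
\end{itemize}
The first expresses the usual properties of derived tensor products
\cite{SGA}. The other two are localization and homotopy invariance
\cite[Theorems~2.7 and~4.1]{Th}.

Suppose that $M$ lies over the affine line $\aff$ with coordinate $s$, and let
$M_0$ be the fibre at $0$. The Gysin map of the origin is
\[
 s^!:K_\circ(M)\to K_\circ(M_0),\qquad
 s^![\cf]=[\coker s|_\cf]-[\ker s|_\cf].
\]
If $Z\subset M$ is closed and flat over $\aff$, then $s^![\so_Z]=[\so_{Z_0}]$.
Since $s^!$ kills the class of any sheaf pushed forward from $M_0$, (K2) gives
\begin{equation}\label{e:sp}
 \xi|_{s\neq0}=\xi'|_{s\neq0}\quad\Longrightarrow\quad s^!\xi=s^!\xi'.
\end{equation}

Our families come from MacPherson's graph construction
\cite[Remark~5.1.1]{Fu}. Let $g$ be a section of a vector bundle $V$ on a stack
$M$, and let $I$ be the ideal of its zero locus. Denote by
$\Gamma(g)\subset\aff\times V$ the scheme-theoretic closure of the graph of
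$g/s$, $s\ne0$. It is the spectrum of the subalgebra
$\so_M[s,I/s]\subset\so_M[s,s^{-1}]$. Thus $\Gamma(g)$ is flat over $\aff$, and
its fibre at $0$ is the normal cone $\spec\bigoplus I^k/I^{k+1}$, embedded in
$V$ by $g:V^\vee\to I/I^2$.

\subsection{Stable maps of genus zero}\label{ss:maps}
General references are \cite{FP,BM}. Put $\pp=\pp^r$. For a variety $Y$ with an
affine morphism to $\pp$, let $Y_{n,d}$ be the stack of genus zero stable maps
to $Y$ which have degree $d$ in $\pp$ and $n+1$ marked points $x_0,\dots,x_n$.
Here $n\ge2$ or $d>0$. We write $\pi$ for the projection of the universal
curve, $f$ for the universal map, $\ev_i$ for evaluation at $x_i$, and $\cl$
for the cotangent line at $x_0$. The forgetful map $\ft:Y_{n+1,d}\to Y_{n,d}$
is identified with $\pi$.

An affine morphism contracts no complete curve. So a map to $Y$ is stable
exactly when its composite to $\pp$ is, and the universal curve and $\cl$ are
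pulled back from $\pp_{n,d}$. A closed subvariety of $Y$ gives a closed
substack of $Y_{n,d}$, and $(\aff\times Y)_{n,d}=\aff\times Y_{n,d}$.

Let $V$ be a globally generated vector bundle on $Y$. A map to $V$ is a map $f$
to $Y$ together with a section of $f^*V$. On a genus zero curve $H^1(f^*V)=0$,
because $f^*V$ is a quotient of a trivial bundle. Hence \emph{$V_{n,d}$ is the
vector bundle $\pi_*f^*V$ over $Y_{n,d}$}. By global generation, each
evaluation $\pi_*f^*V\to\ev_i^*V$ is surjective.

Since $H^1(f^*T_\pp)=0$, the stack $\pp_{n,d}$ is smooth over the stack $\fm$
of prestable marked curves, with relative tangent bundle $\pi_*f^*T_\pp$. In
particular the smoothing parameters of the nodes are part of a system of local
coordinates on $\pp_{n,d}$. Each $\ev_i:\pp_{n,d}\to\pp$ is flat, by
homogeneity.

\subsection{Degeneration to the normal bundle}\label{ss:vir}
Fix an embedding $X\subset\pp$, with ideal $I$ and normal bundle $N$. Then
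$X_{n,d}$ is the disjoint union of the $\mbar_{0,n+1}(X,\beta)$ with
$\deg\beta=d$. Let $J$ be its ideal in $\pp_{n,d}$, and $C$ its normal cone.

We recall the definition of $\vso\in K_\circ(X_{n,d})$ from
\cite[\S 2.3]{Lee} and \cite{Be}. The universal map induces a map of cotangent
complexes $f^*L_X\to\pi^*L_{X_{n,d}/\fm}$. For a vector bundle $U$ on the
universal curve, the projection formula gives
\begin{equation}\label{e:adj}
 \Hom(U^\vee,\pi^*(-))=\Hom((R\pi_*U)^\vee,-),
\end{equation}
so one obtains $\phi:(R\pi_*f^*T_X)^\vee\to L_{X_{n,d}/\fm}$. Represent
$R\pi_*f^*T_X$ by a complex of vector bundles $[E_0\to E_1]$. Then $\phi$
embeds the cone stack $[C/T_{\pp_{n,d}/\fm}]$ in $[E_1/E_0]$. If
$C_1\subset E_1$ is its preimage, then
\[
 \vso:=0^![\so_{C_1}].
\]
Any such complex may be used: since $E_1\to[E_1/E_0]$ is flat, this class is
the derived restriction of the structure sheaf of the cone stack along the zero
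section of $[E_1/E_0]$.

Now write $X$ as the zero scheme of a section $g$ of
$V=\so_\pp(k)^{\oplus m}$ with $k>0$, and put
\[
 W:=\Gamma(g)\subset\aff\times V.
\]
Over $s\neq0$ this is the constant family with fibre $\pp$, and $W_0=N$. Being
flat with smooth fibres, $W$ is smooth over $\aff$. Likewise $W_{n,d}$ is the
constant family with fibre $\pp_{n,d}$ over $s\neq0$, and its fibre at $0$ is
$N_{n,d}$. As a quotient of $T_\pp|_X$, the bundle $N$ is globally generated.
Therefore
\[
 p:N_{n,d}\to X_{n,d}
\]
is a vector bundle. Let $Z\subset W_{n,d}$ be the scheme-theoretic closure of
the open substack $s\neq0$. It is flat over $\aff$.

\begin{proposition}\label{p:limit} \textbf{(Specialization)}
In $K_\circ(N_{n,d})$,
\[
 s^![\so_{W_{n,d}}]=[\so_{Z_0}]=p^*\vso .
\]
\end{proposition}

\begin{proof}
The first equality follows from \eqref{e:sp}. The section $g$ induces a section
$\tilde g$ of the vector bundle $V_{n,d}\to\pp_{n,d}$, with zero locus
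$X_{n,d}$. Over $s\ne0$, the closed substack
$W_{n,d}\subset\aff\times V_{n,d}$ is the graph of $\tilde g/s$. So
$Z=\Gamma(\tilde g)$, and $Z_0$ is the cone $C$, embedded in $V_{n,d}$ by
$\tilde g$.

To compute $\vso$ we use $0\to T_X\to T_\pp|_X\to N\to0$. It allows us to take
\[
 E_0=\pi_*f^*T_\pp,\qquad E_1=\pi_*f^*N=N_{n,d}.
\]
After truncation, $f^*L_X\to\pi^*L_{X_{n,d}/\fm}$ is the map of conormal
complexes
\[
 f^*\bigl[I/I^2\to\Omega_\pp|_X\bigr]\longrightarrow
 \pi^*\bigl[J/J^2\to\Omega_{\pp_{n,d}/\fm}|_{X_{n,d}}\bigr]
\]
given by pulling back functions and forms. Since $f^*N$ and $f^*T_\pp$ have no
$R^1\pi_*$, we get $\phi$ by applying \eqref{e:adj} term by term. In degree $0$
it is the identification of $E_0$ with $T_{\pp_{n,d}/\fm}$. Hence $C_1$ is $C$,
mapped to $E_1$ by the degree $-1$ component $E_1^\vee\to J/J^2$.

The composite $f^*V^\vee\to f^*(I/I^2)\to\pi^*(J/J^2)$ is given by $f^*g$, so
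the composite $V_{n,d}^\vee\to E_1^\vee\to J/J^2$ is given by $\tilde g$. Thus
$C_1$ and $Z_0$ are the same closed substack of $N_{n,d}\subset V_{n,d}$. So
$\vso=0^![\so_{Z_0}]$, and (K3) finishes the proof.
\end{proof}

\begin{corollary}\label{c:easy}
We have $\ft_*\vso=\vso$. On $X_{n,0}=\mbar_{0,n+1}\times X$ we have
$\vso=[\so]$.
\end{corollary}

\begin{proof}
The flat pull-back $\ft^*$ takes $[\so_{W_{n,d}}]$ to $[\so_{W_{n+1,d}}]$ and
commutes with $s^!$ and $p^*$. So $\ft^*\vso=\vso$. Also $\ft_*\ft^*$ is the
identity, since the fibres have genus zero. The second claim holds because
$W_{n,0}=\mbar_{0,n+1}\times W$ is flat over $\aff$.
\end{proof}

\section{The one-node relation}

\subsection{Separating nodes}
Let $n\geq2$. A \emph{splitting} is a pair $\sigma=(A,d')$ with
\[
 \{1,2\}\subset A\subset\{1,\dots,n\},\qquad 0\le d'\le d,\qquad
 \sigma\neq(\{1,\dots,n\},d).
\]
Its \emph{weight} is $|A|+d'$. Put $B=\{1,\dots,n\}\setminus A$ and
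\[
 Y'_\sigma=Y_{|A|,d'},\qquad Y''_\sigma=Y_{|B|+1,d-d'}.
\]
Label the marked points by $\{0\}\cup A$ on $Y'_\sigma$ and by
$\{0,\bullet\}\cup B$ on $Y''_\sigma$. Gluing $x_0$ on the first curve to
$x_\bullet$ on the second gives
\[
 j_\sigma:Y_\sigma:=Y'_\sigma\times_YY''_\sigma\longrightarrow Y_{n,d}.
\]
We say that the new node has \emph{type} $\sigma$. The stack $Y_\sigma$
parametrizes stable maps with a chosen node of this type, and $j_\sigma$ is the
base change of $\pp_\sigma\to\pp_{n,d}$. We write $\cl'$ for the bundle $\cl$
of the first factor $Y'_\sigma$, and for its pull-backs.

Call a node \emph{separating} if $x_0$ lies on one side of it and both $x_1$
and $x_2$ lie on the other. These are exactly the nodes which have a type. The
curve is a tree, so they lie along the path from the chain of components
joining $x_1$ and $x_2$ to the point $x_0$. By stability, the part of the curve
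between two of them has positive degree or carries a marked point. Therefore
\begin{equation}\label{e:order}
 \text{the weights of the separating nodes increase strictly towards $x_0$.}
\end{equation}
In particular a stable map has at most one node of each type. So $j_\sigma$
embeds $\pp_\sigma$ in $\pp_{n,d}$ as a smooth divisor, whose local equation is
the smoothing parameter of that node.

\subsection{Projective space}

\begin{proposition}\label{p:P}
In $K_\circ(\pp_{n,d})$,
\[
 1-\cl^{-1}=\sum_\sigma j_{\sigma*}(\cl'^{-1}).
\]
\end{proposition}

\begin{proof}
Put $D=\sum_\sigma\pp_\sigma$. We first recall why $\cl\cong\so(D)$. On a
prestable curve of genus zero, $\omega(x_1+x_2)$ has a unique section $\eta$
with residue $1$ at $x_1$. Its value $\eta(x_0)$ is a section of $\cl$. This
value is nonzero exactly when $x_0$ lies on the chain joining $x_1$ and $x_2$,
that is, away from $D$. To find the order of vanishing it suffices to consider
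curves with a single node. The versal deformation of such a curve, with its
points $x_0,x_1,x_2$, is $uv=\epsilon$ in $\pp^1\times\pp^1$, with the three
points at $v=1$, $u=1$ and $u=\infty$ respectively. There
\[
 \eta=\frac{du}{u-1},\qquad \eta(x_0)=\frac{\epsilon}{1-\epsilon}\,dv,
\]
so the order is one.

Choose a total order on the splittings in which the weight does not decrease,
and put $D_{<\sigma}=\sum_{\tau<\sigma}\pp_\tau$. The exact sequences
\[
 0\to\so(-D_{<\sigma}-\pp_\sigma)\to\so(-D_{<\sigma})\to
 \so(-D_{<\sigma})|_{\pp_\sigma}\to0
\]
telescope to
\[
 1-[\so(-D)]=\sum_\sigma j_{\sigma*}[\so(-D_{<\sigma})|_{\pp_\sigma}].
\]
Near a point of $\pp_\sigma$, the equation of $D_{<\sigma}$ is the product of
the smoothing parameters of the separating nodes whose type precedes $\sigma$.
By \eqref{e:order}, these are precisely the separating nodes of the first of
the two glued curves. So $D_{<\sigma}|_{\pp_\sigma}$ is the pull-back of the
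divisor $D$ of $\pp'_\sigma$, and its line bundle is $\cl'$.
\end{proof}

\subsection{Arbitrary targets}
Let $\Delta_X$ and $\Delta_N$ be the diagonals of $X$ and $N$.

\begin{proposition}\label{p:X}
In $K_\circ(X_{n,d})$,
\[
 (1-\cl^{-1})\,\vso=\sum_\sigma j_{\sigma*}\Delta_X^!
 \bigl(\cl'^{-1}\vso_{X'_\sigma}\boxtimes\vso_{X''_\sigma}\bigr).
\]
\end{proposition}

\begin{proof}
Since $W$ is smooth over $\aff$, the relative diagonal
$\Delta:W\to W\times_{\aff}W$ is a regular embedding, and $\Delta_N$ is a
Tor-independent base change of it. Its preimage in
$W'_\sigma\times_{\aff}W''_\sigma$ is $W_\sigma$. Let $Z,Z'_\sigma,Z''_\sigma$
be the closures of $s\neq0$ in $W_{n,d},W'_\sigma,W''_\sigma$. Consider the two
classes
\[
 (1-\cl^{-1})[\so_Z]\qquad\text{and}\qquad
 \sum_\sigma j_{\sigma*}\Delta^!
 \bigl(\cl'^{-1}[\so_{Z'_\sigma\times_{\aff}Z''_\sigma}]\bigr)
\]
in $K_\circ(W_{n,d})$. Over $s\neq0$ the evaluation maps are flat, so there
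these classes are the pull-backs of the two sides of Proposition~\ref{p:P}. By
\eqref{e:sp} they have the same image under $s^!$. Both $Z$ and
$Z'_\sigma\times_{\aff}Z''_\sigma$ are flat over $\aff$, so (K1) and
Proposition~\ref{p:limit} turn this equality into
\begin{equation}\label{e:N}
 p^*\bigl((1-\cl^{-1})\vso\bigr)=
 \sum_\sigma j_{\sigma*}\Delta_N^!\,(p\times p)^*
 \bigl(\cl'^{-1}\vso_{X'_\sigma}\boxtimes\vso_{X''_\sigma}\bigr).
\end{equation}

It remains to move the pull-back to the front. Factor $\Delta_N$ as
\[
 N\overset{\delta}{\longrightarrow}N\times_XN
 \overset{\iota}{\longrightarrow}N\times N,
\]
and let $q:E\to X_\sigma$ be the restriction of the vector bundle
$N'_\sigma\times N''_\sigma$. As $\iota$ is a flat base change of $\Delta_X$,
we have $\iota^!(p\times p)^*=q^*\Delta_X^!$. The preimage $N_\sigma\subset E$
of $\delta$ is the kernel of the surjection of vector bundles
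$\ev_0-\ev_\bullet:E\to\ev_\bullet^*N$. Thus the local equations of $\delta$
pull back to independent fibre coordinates on $E$. These form a regular
sequence on any sheaf $q^*\cf$, so $\delta^!q^*$ is the pull-back along
$p:N_\sigma\to X_\sigma$. Altogether
\[
 j_{\sigma*}\Delta_N^!(p\times p)^*=j_{\sigma*}\,p^*\Delta_X^!
 =p^*j_{\sigma*}\Delta_X^!.
\]
By (K3) we may now cancel $p^*$ in \eqref{e:N}.
\end{proof}

\section{Quantum $K$-invariants as operations}

\subsection{Preliminaries on correspondences}\label{ss:top}
Let $K(X)$ be the topological $K$-theory of $X$ with rational coefficients, and
$\chi$ the push-forward to a point. The pairing $\chi(ab)$ on $K(X)$ is
perfect. For smooth projective varieties, the natural map from algebraic to
topological $K$-theory respects products, pull-backs and push-forwards
\cite{BFM}.

\begin{convention}
Odd classes are handled in the usual way. Coordinates dual to odd classes are
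odd, and an odd insertion is multiplied by an auxiliary odd scalar. All
insertions are then even, and the Koszul signs reappear when the scalars are
removed. In particular, commutative means supercommutative.
\end{convention}

Let $\ev:X_{n,d}\to X^{n+1}$ be the total evaluation. For
$\alpha\in K_\circ(X_{n,d})$, regard $\ev_*\alpha$ as a topological class on
$X^{n+1}$. It defines an operation on $K(X)$:
\[
 \alpha(a_1,\dots,a_n):=
 \pr_{0*}\bigl(\ev_*\alpha\cdot\pr_1^*a_1\cdots\pr_n^*a_n\bigr).
\]
Gluing corresponds to composition. Namely, for
$\alpha'\in K_\circ(X'_\sigma)$ and $\alpha''\in K_\circ(X''_\sigma)$,
\begin{equation}\label{e:comp}
 \bigl(j_{\sigma*}\Delta_X^!(\alpha'\boxtimes\alpha'')\bigr)(a_1,\dots,a_n)
 =\alpha''\bigl(\alpha'(a_A),a_B\bigr),
\end{equation}
where $a_A=(a_i)_{i\in A}$. Indeed, $\Delta_X^!$ and $\boxtimes$ commute with
proper push-forward. So $\ev_*$ of the glued class is obtained by multiplying
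the pull-backs of $\ev_*\alpha'$ and $\ev_*\alpha''$ to $X^{n+1}\times X$,
where the last factor records the node, and pushing forward along that factor.
This description persists in topological $K$-theory, where the projection
formula gives \eqref{e:comp}.

\subsection{The potential and the product}
Let $m_{n,\beta}$ and $\ell_{n,\beta}$ be the operations defined by $\vso$ and
$\cl^{-1}\vso$ on $\mbar_{0,n+1}(X,\beta)$. Both classes are invariant under
permutations of $x_1,\dots,x_n$, so \emph{both operations are symmetric}. The
genus zero quantum $K$-invariants are
\[
 \langle a_0,\dots,a_n\rangle_{0,n+1,\beta}
 =\chi\Bigl(\mbar_{0,n+1}(X,\beta),\vso\prod_i\ev_i^*a_i\Bigr)
 =\chi\bigl(a_0\,m_{n,\beta}(a_1,\dots,a_n)\bigr).
\]
The middle term is defined in \cite[\S\S 4.1--4.2]{Lee} by pushing $\vso$ to
the coarse moduli space and passing to topological $K$-homology. That passage
commutes with proper push-forward \cite{BFM}, so the second equality is the
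projection formula.

Let $\qq[[Q]]$ be the Novikov ring, consisting of formal series in the
$Q^\beta$ with $\beta\in H_2(X,\zz)$ effective. Let $t=\sum t_ie_i$ for a basis
$e_i$ of $K(X)$, and put $R=\qq[[Q]][[t_i]]$. The potential is
\[
 G(t)=\frac12\chi(t^2)+\sum_{n,\beta}\frac{Q^\beta}{n!}
 \langle t,\dots,t\rangle_{0,n,\beta}.
\]
Primes on a series will denote its derivatives in $t$, viewed as symmetric
$R$-multilinear maps on $K(X)\otimes R$. The quantum metric and the
\emph{quantum $K$-product} of \cite{Gi,Lee} are defined by
\begin{equation}\label{e:def}
 ((a,b))=G''(a,b),\qquad ((a*b,c))=G'''(a,b,c).
\end{equation}

\subsection{Recursion relation}
In the unstable range set $m_{0,0}=0$ and $m_{1,0}=\mathrm{id}$. Define
\[
 F(t)=\sum_{n\geq0,\,\beta}\frac{Q^\beta}{n!}m_{n,\beta}(t,\dots,t),\qquad
 \Phi(t)=\sum_{n\geq2,\,\beta}\frac{Q^\beta}{n!}\ell_{n,\beta}(t,\dots,t).
\]
Then $G'(c)=\chi(cF)$. The operator $F'$ is the identity at $Q=t=0$, so it is
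invertible. As the pairing is perfect, the definition \eqref{e:def} says that
\begin{equation}\label{e:prod}
 F'(a*b)=F''(a,b)\qquad\text{for all }a,b\in K(X)\otimes R.
\end{equation}

\begin{proposition}\label{p:trr}
$F''(a,b)=F'(\Phi''(a,b))$. Equivalently, $a*b=\Phi''(a,b)$.
\end{proposition}

\begin{proof}
Restrict Proposition~\ref{p:X} to maps of class $\beta$ and apply
\eqref{e:comp}. This gives
\begin{equation}\label{e:rec}
 m_{n,\beta}(a_1,\dots,a_n)=
 \sum_{\substack{A\sqcup B=\{1,\dots,n\},\ 1,2\in A\\ \beta'+\beta''=\beta}}
 m_{|B|+1,\beta''}\bigl(\ell_{|A|,\beta'}(a_A),a_B\bigr).
\end{equation}
The term with $B=\emptyset$ and $\beta''=0$ is $\ell_{n,\beta}$, moved over
from the left side. The other terms come from the splittings. Now put $a_1=a$,
$a_2=b$ and $a_3=\dots=a_n=t$, multiply by $Q^\beta/(n-2)!$, and sum over $n$
and $\beta$.
\end{proof}

\section{Quantum $K$-ring and its Frobenius structure}

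\subsection{Associativity}
We can now prove Lee's theorem.

\begin{theorem}\label{t:main}
Let $X$ be a smooth complex projective variety. Then $(K(X)\otimes R,*)$ is a
commutative and associative algebra with unit $1=[\so_X]$. At $Q=0$ the product
is the tensor product.
\end{theorem}

\begin{proof}
Commutativity is clear from \eqref{e:prod}. For $a,b,c\in K(X)$, differentiate
Proposition~\ref{p:trr} in the direction $c$ and use \eqref{e:prod}:
\begin{align*}
 F'''(a,b,c)&=F''(a*b,c)+F'\bigl(\Phi'''(a,b,c)\bigr)\\
 &=F'\bigl((a*b)*c+\Phi'''(a,b,c)\bigr).
\end{align*}
Since $F'''$ and $\Phi'''$ are symmetric and $F'$ is invertible, $(a*b)*c$ is
symmetric in $a,b,c$. Hence $(a*b)*c=(b*c)*a=a*(b*c)$.

The remaining claims follow from Corollary~\ref{c:easy}. As
$\chi(\mbar_{0,n+1},\so)=1$, it gives $m_{n,0}(a_1,\dots,a_n)=a_1\cdots a_n$
for $n\ge1$. So $F=e^t-1$ at $Q=0$, and there \eqref{e:prod} becomes
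$e^t(a*b)=e^tab$. It also gives
$m_{n+1,\beta}(a_1,\dots,a_n,1)=m_{n,\beta}(a_1,\dots,a_n)$ for $n\geq1$. Thus
$F''(a,1)=F'(a)$, which means $a*1=a$.
\end{proof}

\begin{remark}
At $t=0$ the argument needs neither a pairing nor denominators. Put
$m_n=\sum_\beta Q^\beta m_{n,\beta}$ and
$\ell_n=\sum_\beta Q^\beta\ell_{n,\beta}$. For $n=2,3$, equation \eqref{e:rec}
gives
\[
 \ell_2=m_1^{-1}m_2,\qquad
 \ell_2(\ell_2(a,b),c)=m_1^{-1}m_3(a,b,c)-\ell_3(a,b,c).
\]
The operations and \eqref{e:rec} make sense on the Grothendieck ring of
algebraic vector bundles on $X$. So the small product $m_1^{-1}m_2$ is
associative in algebraic $K$-theory too, with integer coefficients. Compare the
last remark of \cite[\S 5.1]{Lee}.
\end{remark}

\subsection{Flatness}
The Frobenius manifold of \cite{Gi} and \cite[\S 5.2]{Lee} follows as well.

\begin{corollary}
The metric $((\cdot,\cdot))$ is flat, and $((a*b,c))=((a,b*c))$. For every
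scalar $z$, the connection $\nabla^z_a=\p_a+z\,(a*)$ is flat.
\end{corollary}

\begin{proof}
Invariance is the symmetry of $G'''$. For constant $a,b,c$, the curvature
$[\nabla^z_a,\nabla^z_b]\,c$ equals
\[
 z\bigl(\Phi'''(a,b,c)-\Phi'''(b,a,c)\bigr)+z^2\bigl(a*(b*c)-b*(a*c)\bigr)=0.
\]
The connection $\nabla^{1/2}$ is torsion free by commutativity. It preserves
the metric because $\p_c((a,b))=\frac12((c*a,b))+\frac12((a,c*b))$. So it is
the Levi-Civita connection, and the metric is flat.
\end{proof}

\end{document}
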